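# Arbitrary-order superposition operations via a chain of generalized Hong-Ou-Mandel interferometers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a heralded scheme that implements the superposition operation $\hat a^{\dagger N}+e^{i\phi}\hat b^{\dagger N}$, and any other polynomial in the field operators with few terms, exactly and at arbitrary order $N$. It uses Gaussian optics and photon counting, without feed-forward. Fourier multiports of coprime sizes are chained by entanglement swapping, so that their suppression laws jointly leave only two photon-number configurations. For a fixed number of terms and modes, the scheme needs $O(\ln^2N/\ln\ln N)$ counters and has efficiency $\exp[-O(\ln^3N/\ln\ln N)]$. It heralds exact NOON states from vacuum with a probability of the same form. In contrast, we prove that every Gaussian scheme counting just $N$ photons needs $N$ counters and succeeds with exponentially small probability. A passive version makes exact NOON states in polylogarithmically many modes, where the best earlier construction needs at least of order $\sqrt N$. We also bound the infidelity caused by inefficient counters.

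## I. Introduction

Coherent superpositions of photon additions and subtractions are a basic source of non-Gaussian operations on traveling light. They have been used to test the bosonic commutation relation [1], and proposed for building polynomials of the number operator [2] and for state engineering [3]. Lee and Nha [4] showed that Hong-Ou-Mandel (HOM) interference [5] between the idlers of two nondegenerate parametric amplifiers (NDPAs) heralds the second-order operation $\hat a^{\dagger2}+e^{i\phi}\hat b^{\dagger2}$. Repeating it $N/2$ times gives an $N$-photon NOON state.

The usual route to order $N$ is to factorize $x^N+e^{i\phi}y^N$ and realize each linear factor with its own photon and its own mode. This underlies the NOON generators of Refs. [6,7], the NOON projection of Ref. [8], and the two-NDPA scheme of Ref. [9]. The number of modes then grows linearly with $N$, and the success probability falls exponentially. General multimode states can also be prepared exactly [10,11], but the recent construction of Ref. [11] still uses at least $N$ heralded additions. Gaussian circuits with few counters have been optimized for small targets [12]. Feed-forward improves the rates [13], but here we consider fixed circuits.

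Fewer than $N$ modes can suffice. VanMeter *et al.* [14] obtained a five-photon NOON state in four modes, refuting the conjecture that $N$ modes are necessary. To our knowledge, the best exact family without feed-forward is that of Armezzani *et al.* [15]. They feed Fourier multiports with Fock states to create a comb in photon number, and then remove the unwanted teeth one by one. As we check in Sec. III, this family needs at least $2\sqrt N-1$ modes and its success probability is at most $\exp[-\Omega(\sqrt N)]$.

In this paper, we remove the unwanted teeth by *intersecting* combs. A $p$-port Fourier interferometer can certify that a photon number is a multiple of $p$. A chain of such interferometers certifies divisibility by the least common multiple of their sizes, while the number of counters is only the sum of the sizes. We then extend the construction to every sparse polynomial operation.

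Three ingredients come from earlier work. The comb is an instance of the Fourier suppression law [7,15,16]. Swapping squeezed vacua by measuring a photon-number sum was studied by Kitagawa and Yamamoto [17]. Coprime moduli have been used to select Fock states in qubit-assisted phase estimation [18]. Our contribution is a circuit that combines them using only Gaussian optics and counting, and the bounds that follow.

Section II presents the scheme and proves its resource bounds. Section III applies it to NOON states and compares it with earlier schemes. Section IV treats inefficient counters, and Sec. V gives a summary.

## II. Higher-order coherent superposition operations via generalized HOM interference

As in Ref. [4], we act on the signal modes by measuring idler modes. An NDPA $\hat S_{ac}$ with vacuum in its idler $c$ satisfies

$$
{}_c\langle n|\hat S_{ac}|0\rangle_c=\frac{\lambda^n}{\sqrt{n!}}\,\hat a^{\dagger n}\mu^{\hat n_a+1},\qquad \mu=\sqrt{1-\xi},\quad \xi=|\lambda|^2<1, \tag{1}
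$$

where $|\lambda|=\tanh r$ and $r$ is the squeezing parameter. The factor $\mu^{\hat n_a}$ also appears in Eq. (4) of Ref. [4]. It makes the operation bounded, and tends to the identity at weak coupling. We call an implementation *exact* if its Kraus operator is the desired polynomial times a constant and a factor of this kind.

By Eq. (1), the task is to project two idlers onto a NOON state. We say that a heralding event projects onto a normalized state $\psi$ with *efficiency* $\kappa$ if it applies the bra $\sqrt\kappa\,\langle\psi|$. On every input, the success probability is then $\kappa$ times that of an ideal projection.

We build the projection from two kinds of elements. A *station* is a passive interferometer with a number-resolving counter on every output and one accepted pattern $(m_\nu)$. Some inputs, called *legs*, receive light, and the others are in vacuum. If $u_{\nu\alpha}$ is the amplitude from leg $\alpha$ to counter $\nu$, the amplitude for leg occupations $\mathbf j$ is

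$$
f(\mathbf j)=\sqrt{\textstyle\prod_\alpha j_\alpha!}\;\;[\mathbf x^{\mathbf j}]\prod_\nu\frac{\big(\sum_\alpha u_{\nu\alpha}x_\alpha\big)^{m_\nu}}{\sqrt{m_\nu!}}, \tag{2}
$$

where $[\mathbf x^{\mathbf j}]$ extracts a coefficient. It vanishes unless $\sum_\alpha j_\alpha$ equals the station's *total* $\sum_\nu m_\nu$. A *link* is a two-mode squeezed vacuum $\sqrt{1-\xi}\sum_n\lambda^n|n,n\rangle$ whose arms enter two stations.

A network of stations and links applies a bra to its unlinked legs. Each Fock amplitude of this bra is the product of all station and link amplitudes, summed over the link occupations.

We repeatedly use one elementary bound [19]. A multinomial distribution with $T$ trials and $v$ outcomes has at most $(T+1)^{v-1}$ patterns, so

$$
\text{its most probable pattern has probability}\ \ge (T+1)^{-(v-1)}. \tag{3}
$$

For equal probabilities, this is the most balanced pattern. For probabilities $n_i/T$ with integer $n_i$, it is $(n_i)$ itself.

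Let $p\ge2$ divide $L$. The Fourier station $F_p(L)$ has two legs, with $u_{\nu1}=1/\sqrt p$ and $u_{\nu2}=e^{2\pi i\nu/p}/\sqrt p$, and accepts $L/p$ photons in each of its $p$ counters. Since $\prod_\nu(x+e^{2\pi i\nu/p}y)=x^p-(-y)^p$, Eq. (2) gives $f(j,L-j)=0$ unless $p$ divides $j$. When it does,

$$
|f(j,L-j)|^2=Q_p(L)\,\frac{\binom{L/p}{j/p}^2}{\binom Lj},\qquad Q_p(L)=\frac{L!}{p^L\,[(L/p)!]^p}\ge(L+1)^{-(p-1)}. \tag{4}
$$

The station therefore tests divisibility by $p$, and accepts $j=0$ and $j=L$ with the same probability $Q_p(L)$. The HOM measurement of Ref. [4] is $F_2(2)$.

Now take an odd number $q$ of moduli $p_1,\dots,p_q$ whose least common multiple is $L$, and join the stations in a row:

$$
c_1\;\to\;F_{p_1}(L)\;\overset{\text{link}}{\longleftrightarrow}\;F_{p_2}(L)\;\overset{\text{link}}{\longleftrightarrow}\cdots\overset{\text{link}}{\longleftrightarrow}\;F_{p_q}(L)\;\leftarrow\;c_2 .
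$$

Let $n_0$ and $n_q$ be the occupations of the free legs $c_1$ and $c_2$, and $n_1,\dots,n_{q-1}$ those of the links. Station $i$ imposes $n_{i-1}+n_i=L$, so the occupations alternate between $j=n_0$ and $L-j$. It also requires $p_i$ to divide $j$. Hence $L$ divides $j$, and **only $j=0$ and $j=L$ survive**.

In both cases, half of the links are empty and half carry $L$ pairs. With equal gains, each such pair of links has weight $(1-\xi)^2\xi^L$. This is largest at $\xi=L/(L+2)$, where it equals

$$
w_L=\frac{4L^L}{(L+2)^{L+2}}\ge\frac{4}{e^2(L+2)^2}. \tag{5}
$$

The chain thus projects onto $(\langle L,0|\pm\langle0,L|)/\sqrt2$ with efficiency

$$
\kappa=2\,w_L^{(q-1)/2}\prod_{i=1}^qQ_{p_i}(L). \tag{6}
$$

Set $L=N$, and let $c_1,c_2$ be the idlers of two equal-gain NDPAs acting on the signal modes $a,b$. Up to a global phase, the heralded Kraus operator is

$$
\hat{\mathcal K}=\sqrt{\frac{\kappa}{2\,N!}}\;\lambda^N\mu^2\,\big(\hat a^{\dagger N}+e^{i\phi}\hat b^{\dagger N}\big)\,\mu^{\hat n_a+\hat n_b}, \tag{7}
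$$

where $\phi$ is set by the relative pump phase. No weak-coupling approximation has been made, and no counter is required to stay dark. The number of counters is $\sum_ip_i$. For example, it is 12 for $N=3\cdot4\cdot5=60$, and 28 for $N=2\cdot3\cdot5\cdot7\cdot11=2310$.

The chain saves counters only when $N$ has small prime-power factors, and it gives one particular operation. We now remove both restrictions. To include annihilation operators, place before each NDPA a tap with real amplitude transmissivity $\tau$ and reflectivity $\rho$. Projecting the tapped mode onto $m$ photons applies $\rho^m\tau^{\hat n}\hat a^m/\sqrt{m!}$. Together with $n$ photons in the idler, this gives

$$
\mu\,\frac{\lambda^n(\rho/g)^m}{\sqrt{n!\,m!}}\;\hat a^{\dagger n}\hat a^m\,g^{\hat n},\qquad g=\mu\tau . \tag{8}
$$

Consider any polynomial $\hat O$ of order $N$ on $D$ modes with $s$ normally ordered terms. Dividing its coefficients by the prefactors in Eq. (8) defines a bra with $s$ Fock components on the $d=2D$ auxiliary modes. Projecting onto that bra implements $\hat O\,g^{\hat n_{\rm tot}}$ exactly, up to a constant. It therefore suffices to realize sparse projections.

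Given $N$, let $q\ge3$ be the least odd integer for which the product $L$ of the first $q$ primes is at least $N$. Let $S$ be the sum of these primes. By the prime number theorem, $p_q\sim\ln L\sim\ln N$, and

$$
S=\Big(\tfrac12+o(1)\Big)\frac{\ln^2N}{\ln\ln N}. \tag{9}
$$

**Main result.** *Let $\langle\psi|=\sum_{t=1}^sc_t\langle\mathbf n_t|$ be a normalized superposition of $s$ distinct Fock states of $d$ modes, each with at most $N$ photons in total. There is a fixed network of Gaussian sources, passive interferometers and $k$ counters in which one pattern projects exactly onto $\psi$ with efficiency $\kappa$, where*

$$
k\le(s-1)S+22\,sd,\qquad \kappa\ge J^{-3k-4},\qquad J=L+2s+1. \tag{10}
$$

*For fixed $s$ and $d$, this gives $k=O(\ln^2N/\ln\ln N)$ and $\kappa\ge\exp[-O(\ln^3N/\ln\ln N)]$.*

The idea is to give each term its own branch. A chain forces each branch to carry either $0$ or $L$ photons, and one common station allows exactly one branch to be occupied. That branch then divides its photons among the modes.

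More precisely, write $\mathbf n_t=(n_{t1},\dots,n_{td})$ and add a mode $0$ with $n_{t0}=L-\sum_{i\ge1}n_{ti}$, so that every term has $L$ photons. Adding a mode to equalize the degrees is also used in Ref. [11]. All connections below are links, initially with $\xi=1-1/J$.

1. **Selector.** An $s$-port Fourier interferometer has one leg for each term, and accepts a most balanced pattern of total $L$. Let $z_t$ be the occupation of leg $t$.

2. **Chains.** For $t<s$, leg $t$ is linked to a chain with the first $q$ primes as moduli. Leg $s$ is linked to a single station $F_2(L)$. The far end of branch $t$ then has occupation $L-z_t$.

3. **Distributors.** This far end is linked to the control leg of a station that has one further leg for each $i$ with $n_{ti}>0$. Let $y_{ti}$ be the occupations of those legs. They are combined with amplitudes $\sqrt{n_{ti}/L}$ into one mode, and the orthogonal modes are required to be empty. The combined mode and the control leg enter $F_2(L)$.

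4. **Limiters.** Leg $(t,i)$ is linked to two consecutive 50:50 stations. Each accepts a most balanced pattern of total $n_{ti}$. The occupations along this line are $y_{ti}$, $n_{ti}-y_{ti}$ and $y_{ti}$, which forces $y_{ti}\le n_{ti}$.

5. **Collectors.** Let $H$ be the least power of two exceeding $s$, so $H\le2s$. Put $m=\lceil L/H\rceil$ and $T=Hm+1\le J-1$. For each $i=0,\dots,d$, take the normalized $H\times H$ Sylvester-Hadamard interferometer with pattern $(m+1,m,\dots,m)$. The limiter lines $(t,i)$ enter distinct nonconstant columns. The constant column is linked to a 50:50 station with pattern $(\frac{T+1}2,\frac{T-1}2)$. The other leg of that station is the free leg $i$, and its occupation is therefore $\sum_ty_{ti}$.

The free legs $1,\dots,d$ receive the modes to be measured. Leg $0$ receives the displaced squeezed state

$$
|\gamma\rangle\propto\exp\!\Big[\tfrac12\big(1-\tfrac1L\big)\hat a^{\dagger2}+\tfrac{1}{\sqrt L}\,\hat a^\dagger\Big]|0\rangle. \tag{11}
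$$

The five groups use at most $s$, $(s-1)S+2$, $s(d+2)$, $4s(d+1)$ and $(d+1)(2s+2)$ counters. The sum is $(s-1)S+7sd+9s+2d+4$, which proves the bound on $k$.

We next find the configurations with nonzero amplitude. The chains force $z_t\in\{0,L\}$ for $t<s$, and the selector forces $\sum_tz_t=L$. Thus $z_{t_0}=L$ for exactly one $t_0$, and all other $z_t$ vanish. The distributors impose $\sum_iy_{ti}=z_t$, so $y_{ti}=0$ for $t\ne t_0$. For $t=t_0$, the conditions $y_{ti}\le n_{ti}$ and $\sum_iy_{ti}=L=\sum_in_{ti}$ force $y_{ti}=n_{ti}$.

There is consequently just one configuration for each term, and its free legs have the occupations $\mathbf n_{t_0}$. The network applies a bra $\sum_tA_t\langle\mathbf n_t|$, in which each $A_t$ is a single product of amplitudes.

To bound $A_t$, we show that a station with $v$ counters contributes at least $J^{-2v}$ to $|A_t|^2$. The selector, the chain stations and the limiters each receive all their photons through one leg, so Eq. (3) gives $J^{-(v-1)}$. An inactive distributor contributes $Q_2(L)$. The active one contributes

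$$
Q_2(L)\;L!\prod_i\frac{(n_{ti}/L)^{n_{ti}}}{n_{ti}!}\ge J^{-(v-1)},
$$

again by Eq. (3).

A collector receives $T-j$ photons in its constant column and $j$ in at most one other column. That column has equally many plus and minus signs, and its first entry is positive. The polynomial in Eq. (2) is then proportional to $(x+y)(x^2-y^2)^M$ with $M=(T-1)/2$. Hence

$$
|f|^2=\frac{T!}{H^T(m+1)!\,(m!)^{H-1}}\;\frac{\binom{M}{\lfloor j/2\rfloor}^2}{\binom Tj}. \tag{12}
$$

The first factor is at least $J^{-(H-1)}$ by Eq. (3). For the second, put $l=\lfloor j/2\rfloor$. Vandermonde's identity and the log-concavity of binomial coefficients give

$$
\binom Tj\le T\binom{2M}{2l}=T\sum_{i}\binom Mi\binom M{2l-i}\le T(M+1)\binom Ml^2 .
$$

So $|f|^2\ge J^{-(H+1)}\ge J^{-2H}$. The 50:50 station following each collector is the case $H=2$ of the same calculation. All stations together contribute at least $J^{-2k}$.

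Every station has at least as many counters as legs, so there are at most $k/2$ links. Each carries at most $J-1$ pairs and has weight at least $1/(eJ)\ge J^{-2}$. The links therefore contribute at least $J^{-k}$.

It remains to bound the overlap with $|\gamma\rangle$. The unnormalized vector in Eq. (11) has squared norm $e\,[1-(1-1/L)^2]^{-1/2}\le e\sqrt L$. All terms in its expansion are positive, so we may keep only one. For $n\le L$ and $l=\lfloor n/2\rfloor$, using $L\ge30$,

$$
|\langle n|\gamma\rangle|^2\ge\frac1{e\sqrt L}\binom{2l}{l}\frac{(1-1/L)^{2l}}{4^lL}\ge\frac1{4eL^{3/2}(L+1)}\ge J^{-4}.
$$

Altogether, $|A_t|^2\ge\kappa_0=J^{-3k-4}$ for every $t$.

Finally we set the coefficients. On the link attached to selector leg $t$, replace $\lambda$ by $\zeta_t\lambda$, where $\zeta_t^L=c_t\sqrt{\kappa_0}/A_t$. This is allowed because $|\zeta_t|\le1$. That link carries $L$ pairs in configuration $t$ and none in the others, so the change multiplies only $A_t$ by $\zeta_t^L$. The new link normalizations multiply all terms by a common factor of at least one. The network now applies $\sqrt\kappa\,\langle\psi|$ with $\kappa\ge\kappa_0$, which proves Eq. (10).

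## III. Applications

The main result covers the local operation $\hat a^N+\chi\hat a^{\dagger N}$ for any complex $\chi$, whose second-order case was proposed in Ref. [4]. It also covers $\sum_{i=1}^D\hat a_i^{\dagger N}$, which has no linear factors when $D\ge3$ and $N\ge2$.

It also prepares states. Feed each free leg with one arm of a link having $\xi=N/(N+1)$, and choose the coefficients of the bra proportional to $c_t\lambda^{-|\mathbf n_t|}$, where $|\mathbf n_t|$ is the total photon number. The other arms are left exactly in $\sum_tc_t|\mathbf n_t\rangle$, with probability

$$
P=\frac{\kappa\,(1-\xi)^d}{\sum_t|c_t|^2\xi^{-|\mathbf n_t|}}\ge\frac{\kappa}{e\,(N+1)^d}. \tag{13}
$$

We now examine NOON states in more detail.

First, consider generation from vacuum. For every $N$, Eqs. (10) and (13) with $s=d=2$ give an exact NOON state with at most $S+88$ counters and $P\ge\exp[-O(\ln^3N/\ln\ln N)]$. When the chain is used directly with $L=N$, and all $q+1$ NDPAs have $\xi=N/(N+2)$, Eqs. (6) and (7) give

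$$
P=2\,w_N^{(q+1)/2}\prod_{i=1}^qQ_{p_i}(N). \tag{14}
$$

If $N$ is the product of the first $q$ primes, Stirling's formula gives $\ln(1/P)\sim\ln^3N/(4\ln\ln N)$.

The chain counts $qN$ photons, whereas the cascade of Ref. [4] and the scheme of Ref. [9] count $N$. This surplus is essential. *Suppose that all but two modes of a pure Gaussian state are counted, and that every accepted pattern has $N$ photons in total and heralds an exact $N$-photon NOON state. Then at least $N$ counters are needed, and the total success probability obeys*

$$
P\le\frac{8\,N!}{(N+2)^{N+2}}=\Theta\big(N^{-3/2}e^{-N}\big). \tag{15}
$$

The NOON phase may depend on the pattern. Equality holds for Eq. (14) with $q=1$ and $p_1=N$.

To prove this, write the Bargmann function of the Gaussian state as

$$
G_0\exp\Big[E_1(x,y)+\sum_\nu u_\nu(\alpha_\nu x+\beta_\nu y)+E_2(\mathbf u)\Big],
$$

where $x,y$ belong to the output modes, and $E_1,E_2$ are polynomials of degree at most two with no constant term. A pattern $\mathbf m$ heralds $G_0e^{E_1}$ times a polynomial whose part of degree $N$ is $\prod_\nu(\alpha_\nu x+\beta_\nu y)^{m_\nu}/\sqrt{m_\nu!}$.

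The result must be proportional to $x^N+e^{i\phi}y^N$, which forces $E_1=0$. As in the repeated-factor argument of Ref. [14], the distinct roots force $m_\nu\le1$. So $N$ different counters click, and their ratios $\beta_\nu/\alpha_\nu$ form a regular $N$-gon on the unit circle. Comparing the coefficients of $x^N$ gives

$$
P_{\mathbf m}=2N!\,|G_0|^2\prod_{\nu:\,m_\nu=1}|\alpha_\nu|^2 .
$$

Let $X=\sum_\nu|\alpha_\nu|^2$ and $Y=\sum_\nu|\beta_\nu|^2$. Normalization, together with $\|\hat c^{\dagger j}\varphi\|^2\ge j!\,\|\varphi\|^2$ for any mode $c$, gives

$$
\frac1{|G_0|^2}=\sum_{j,l}\frac{\|(\boldsymbol\alpha\cdot\mathbf u)^j(\boldsymbol\beta\cdot\mathbf u)^le^{E_2}\|^2}{j!\,l!}\ge\sum_{j,l}X^jY^l=\frac1{(1-X)(1-Y)} .
$$

Let $X_0\le\min(X,Y)$ be the sum of $|\alpha_\nu|^2$ over counters with $|\alpha_\nu|=|\beta_\nu|$. Group these counters by polygon, and within each polygon by vertex. An accepted pattern takes one counter from each vertex of one polygon. By the arithmetic-geometric mean inequality, a polygon of total weight $X'$ contributes at most $(X'/N)^N$ to $\sum_{\mathbf m}\prod|\alpha_\nu|^2$. All polygons together contribute at most $(X_0/N)^N$. Thus

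$$
P\le2N!\,N^{-N}(1-X_0)^2X_0^N\le2N!\,N^{-N}w_N,
$$

which is Eq. (15).

Second, consider passive optics with Fock-state inputs, the setting of Refs. [14,15]. Take the chain with the first $q$ primes and run its odd-numbered stations backward. Such a station receives $L/p_i$ photons in each of its $p_i$ ports, and $p_i-2$ outputs are required to be empty. Its two legs then carry $\sum_jf^*(j,L-j)|j,L-j\rangle$.

Send these legs directly into the neighboring even-numbered stations, without links. The same divisibility argument leaves an $L$-photon NOON state in the two end legs, with probability $2\prod_iQ_{p_i}(L)$. The circuit has $S-q+1$ modes.

To reduce $L$ to $N$, tap both arms with intensity reflectivity $1-N/L$. Mix the taps on a 50:50 beam splitter, and accept a most balanced pattern of total $L-N$. The two NOON components acquire amplitudes of equal modulus, and by Eq. (3) this step succeeds with probability at least $(L+1)^{-2}$. Since $q\ge3$, every $N$ is reached exactly with

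$$
\text{at most }S\text{ modes},\qquad P\ge(L+1)^{-S}. \tag{16}
$$

Equivalently, $\mathcal M$ modes suffice for NOON states of $\exp[(1-o(1))\sqrt{\mathcal M\ln\mathcal M}\,]$ photons.

We compare this with the family of Ref. [15]. There, packet $\ell$ consists of $r_\ell$ modes with $m_\ell$ photons each, where $\sum_\ell r_\ell m_\ell=N$. A set $B$ of filters, each using two ancilla photons, removes the unwanted terms in pairs. Equation (3) of that paper gives the success probability

$$
2\frac{N!}{N^N}\prod_\ell\Big(\frac{m_\ell^{m_\ell}}{m_\ell!}\Big)^{r_\ell}\prod_{b\in B}\Big(\frac b{b+1}\Big)^N\Big(\frac{N-b}{b+1}\Big)^2. \tag{17}
$$

Let $R=\sum_\ell r_\ell$. Before filtering, the state is a product of linear forms, one of which is repeated at least $N/R$ times. A polynomial with a nonzero root of multiplicity $m$ has at least $m+1$ terms, by a Vandermonde determinant. Hence $2|B|\ge N/R-1$, and the number of input modes is at least $R+2|B|\ge2\sqrt N-1$.

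By Stirling's bounds, the factors before the last product in Eq. (17) are at most $2e\sqrt N(2\pi)^{-R/2}$. Each filter factor is at most $u^2e^{-u}\le4/e^2$, where $u=N/(b+1)$. The probability is therefore $\exp[-\Omega(\sqrt N)]$ throughout the family. Equation (16) replaces $\sqrt N$ by a power of $\ln N$, both in the mode count and in the exponent.

## IV. Experimental feasibility

We now let every counter have efficiency $\eta$, and consider NOON generation by the chain of Eq. (14). Since the heralding probability is small, rare loss events could in principle dominate the accepted outcomes. We show that they do not. Order the moduli so that $p_1\ge3$. Then the fidelity with the NOON state satisfies

$$
1-F\le\tfrac32\,(1-\eta^{E})\le\tfrac32\,E\,(1-\eta),\qquad E=q(N+1)+1. \tag{18}
$$

Uniform loss commutes with passive optics, so we move it to the legs. Let $n_0,\dots,n_q$ be the pair numbers of the NDPAs, and let station $i$ lose $l_i$ photons. A herald requires $n_{i-1}+n_i=N+l_i$. The output number $n_0$ and the record of lost photons thus determine all $n_i$. Different configurations are orthogonal, and their probabilities add. Those without loss give the ideal state, with weight $\eta^{qN}P$.

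In any heralded configuration, $\sum_in_i=\sum_{i\ \rm odd}(N+l_i)\ge(q+1)N/2$. The probability of generating it is therefore at most $w_N^{(q+1)/2}$.

Write Eq. (4) as $Q_p(N)R_p(j)$. From $\binom Nj\ge\binom{N/p}{j/p}^p$ we obtain $R_p(j)\le\binom{N/p}{j/p}^{2-p}\le1$. For $p\ge3$, it follows that $\sum_jR_p(j)<3$.

Suppose that station 1 retains $(j,N-j)$ photons and loses $(l',l'')$. Including the accepted pattern, this has conditional probability

$$
\binom{j+l'}{l'}\binom{N-j+l''}{l''}\eta^N(1-\eta)^{l'+l''}Q_{p_1}(N)R_{p_1}(j).
$$

Each later station contributes at most $\binom{N+l_i}{l_i}\eta^N(1-\eta)^{l_i}Q_{p_i}(N)$. We sum over all losses using $\sum_l\binom{n+l}{l}(1-\eta)^l=\eta^{-n-1}$, and subtract the lossless term. The lossy configurations have total weight at most

$$
3\,\eta^{qN}w_N^{(q+1)/2}\prod_iQ_{p_i}(N)\,\big(\eta^{-E}-1\big)=\tfrac32\,\eta^{qN}P\,\big(\eta^{-E}-1\big).
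$$

Hence $F\ge[1+\frac32(\eta^{-E}-1)]^{-1}$, which implies Eq. (18).

An inefficiency $1-\eta\ll1/(qN)$ is thus sufficient. For prime moduli, $q=O(\ln N/\ln\ln N)$. The requirement is then within a logarithmic factor of the $1/N$ loss that a NOON state itself tolerates.

The other requirements are demanding. Each NDPA must produce $N/2$ pairs on average, and the counters must resolve up to $N/\min_ip_i$ photons. At fixed gain, the factor $\xi^N$ restores an exponential decay, as also found for Fock-state heralding in Ref. [20]. Direct evaluation of Eqs. (14) and (15) gives the following values.

| $N$ | Moduli | Counters | Squeezing | $P$, Eq. (14) | Upper bound (15) |
|---|---|---|---|---|---|
| 30 | 3, 2, 5 | 10 | 18 dB | $3.6\times10^{-12}$ | $1.5\times10^{-15}$ |
| 60 | 3, 4, 5 | 12 | 21 dB | $4.7\times10^{-16}$ | $5.0\times10^{-29}$ |

The relative advantage is large, but the absolute rates remain very low. For small orders such as $N=12$, the single station $F_N(N)$ is more efficient than the chain. Our result concerns scaling and is not a near-term experimental proposal.

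## V. Summary

We have extended the HOM-based second-order superposition operation to arbitrary order and to arbitrary sparse polynomials. The implementation is exact and uses a fixed Gaussian circuit with photon counting. For a fixed number of terms and modes, it needs polylogarithmically many counters and has a quasipolynomial cost in success probability. For NOON states, it exceeds the optimum of all Gaussian schemes that count only $N$ photons, and its passive version improves asymptotically on the modular-comb family in both mode count and probability. For the chain, we also bounded the infidelity due to inefficient counters.

We have not proved that the bounds in Eq. (10) are optimal, and we have not analyzed loss in the general network. In particular, we leave open whether exact NOON states can be heralded from Gaussian light with $O(\ln N)$ counters, or even with a bounded number.
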